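\documentclass[12pt]{article}
\usepackage[cm]{fullpage}
\usepackage{amsmath,amssymb,amsthm,times}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ddbar}{\sqrt{-1}\partial\overline{\partial}}
\newcommand{\Yo}{Y^{\circ}}
\newcommand{\Ypo}{Y'^{\circ}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\owp}{\omega_{WP}}

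\begin{document}

\centerline{\bf\large A TORELLI THEOREM FOR LIMITS OF THE K\"AHLER-RICCI FLOW}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine what the long time limit of the K\"ahler-Ricci flow remembers about an algebraic manifold with semi-ample canonical line bundle. Up to holomorphic isometry, the limit is equivalent to the canonical model, a variation of Hodge structure carried by the Iitaka fibration, and the pluricanonical forms of sufficiently divisible degree. If the limit is locally irreducible, its distance function alone determines these data up to complex conjugation. We also extend the Frankel-Nadel splitting theorem to these incomplete twisted K\"ahler-Einstein metrics, and show that their local holomorphic isometries are algebraic modulo a Hermitian symmetric factor. No assumption is made on the singular fibres.
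\end{abstract}

{\footnotesize \tableofcontents}

\section{Introduction}

A compact Riemann surface of genus at least two can be recovered from its hyperbolic metric, up to complex conjugation. In higher dimensions, most algebraic manifolds of positive Kodaira dimension carry no K\"ahler-Einstein metric. Song and Tian \cite{SoTi1} constructed a substitute on the canonical model, proved that it is a birational invariant, and showed that it is the limit of the normalized K\"ahler-Ricci flow
\begin{equation}\label{flow}
\frac{\partial\omega(t)}{\partial t}=-\ric(\omega(t))-\omega(t)
\end{equation}
when the canonical line bundle is semi-ample. The subject of this paper is what that invariant classifies.

Throughout, $X$ is an $n$-dimensional projective manifold with $K_X$ semi-ample and Kodaira dimension $0<\kappa\leq n$, and $f:X\to Y$ is the Iitaka fibration onto the canonical model. Let $\Yo$ be a nonsingular Zariski open set over which $f$ is smooth. On $\Yo$ the canonical metric $\omega$ of Song and Tian satisfies
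\begin{equation}\label{tke}
\ric(\omega)=-\omega+\owp ,
\end{equation}
where $\owp\geq 0$ is the Weil-Petersson form of the Calabi-Yau fibres. By Hein, Lee and Tosatti \cite{HeLeTo}, the flow (\ref{flow}) converges smoothly over $\Yo$. Sz\'ekelyhidi \cite{Sz} proved that the metric completion of $(\Yo,\omega)$ is homeomorphic to $Y$. Lee, Tosatti and Zhang \cite{LeToZh} proved that this completion $(Y,d_{can})$ is the Gromov-Hausdorff limit of the flow for every initial metric. We write $X'$, $Y'$, $\omega'$, and so on for a second manifold of the same kind, possibly of a different dimension.

The fibres of $f$ disappear in the limit, but their periods do not. Let $\LL$ be the line bundle on $\Yo$ of holomorphic volume forms on the canonical covers of the fibres, and let $\VV$ be the complex variation of Hodge structure that $\LL$ generates (see Section 2.2). For sufficiently divisible $m$, the space $H^0(X,mK_X)$ is a subspace of $H^0(\Yo,(K_Y\otimes\LL)^m)$. We call an isomorphism of projective varieties $\Phi:Y\to Y'$ a {\it Hodge isomorphism} if over a Zariski open set there is an isomorphism of polarized complex variations of Hodge structure
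$$\VV\otimes c\;\cong\;\Phi^*\VV',$$
with $c$ a rank one local system of finite order, which carries $H^0(X,mK_X)$ onto $H^0(X',mK_{X'})$ for all sufficiently divisible $m$. Hodge filtrations are always numbered starting from $\LL$ when they are compared.

\bigskip
\noindent{\bf Theorem A~} {\it
\begin{enumerate}
\item An isomorphism $\Phi:Y\to Y'$ is an isometry of the canonical metrics if and only if it is a Hodge isomorphism.
\item Let $\Phi:(Y,d_{can})\to(Y',d'_{can})$ be an isometry of metric spaces. On a connected dense open set, $\Phi$ is smooth and is holomorphic or anti-holomorphic along each local de Rham factor. If $\omega$ is locally irreducible, then $\Phi$ is a Hodge isomorphism, possibly after $X'$ is replaced by its complex conjugate.
\end{enumerate}
}

One cannot hope to recover $X$ itself, since a Calabi-Yau factor of $X$ has no effect on the limit. Products of curves $C_1\times C_2$ and $C_1\times\overline{C_2}$ show that irreducibility is needed in the last statement.

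The remaining results show that even an arbitrarily small ball in the limit contains global algebraic information. All hyperbolic curves are locally isometric, so symmetric spaces must be exceptions. The next theorem says that they account for every infinitesimal symmetry of the limit.

\bigskip
\noindent{\bf Theorem B~} {\it There is a bounded symmetric domain $D$ with an invariant K\"ahler metric, possibly a point, such that $(\Yo,\omega)$ is everywhere locally holomorphically isometric to a product $D\times N$, where $N$ has no nonzero local Killing field. The leaves tangent to $D$ are algebraic.}

\bigskip
\noindent{\bf Theorem C~} {\it Suppose that an open subset of $(\Yo,\omega)$ is holomorphically isometric to an open subset of $(\Ypo,\omega')$. Then
$$\Gamma=\{(y,y')\in\Yo\times\Ypo~|~\textnormal{the germs } (\Yo,y) \textnormal{ and } (\Ypo,y') \textnormal{ are holomorphically isometric}\}$$
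is a closed algebraic subvariety of $\Yo\times\Ypo$ of pure dimension $\kappa+\dim D$, and each of its components dominates both factors.}

\bigskip

In particular, when $D$ is a point every local holomorphic isometry is a branch of a generically finite algebraic correspondence. This gives a local form of Theorem A.

\bigskip
\noindent{\bf Corollary D~} {\it Suppose that $\omega$ is locally irreducible and not locally symmetric, and that some ball in $(\Yo,\omega)$ is isometric, as a Riemannian manifold, to a ball in $(\Ypo,\omega')$. Then, possibly after conjugating $X'$, there is a quasi-projective manifold $W$ with \'etale morphisms to $\Yo$ and $\Ypo$ on which the pullbacks of $\omega$ and $\omega'$ agree and the pullbacks of $\VV$ and $\VV'$ are isomorphic. If $f$ and $f'$ are elliptic fibrations and $f$ is not isotrivial, their Jacobians are isogenous over $W$.}

\bigskip

For $\kappa=1$, the hypothesis on $\omega$ only says that its curvature is not constant.

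When $K_X$ is ample, Theorem B follows from the theorems of Nadel \cite{Na} and Frankel \cite{Fr}. Related results were proved by Claudon and Touzet \cite{ClTo} for transversely K\"ahler foliations with quasi-negative Ricci curvature on compact manifolds, and by B\"ohm and Lafuente \cite{BoLa} for Einstein manifolds with a cocompact group of isometries. Graf and Patel \cite{GrPa} used the holonomy of singular K\"ahler-Einstein metrics to characterize quotients of the polydisc. The passage from $\owp$ to $\VV$ is an application of Calabi's rigidity argument \cite{Ca}. For Bergman metrics, the algebraicity of local isometries was studied by Clozel and Ullmo \cite{ClUl} and by Mok \cite{Mo}.

The main work is in Theorem B. The metric $\omega$ is in general incomplete, its Killing fields are multi-valued with no a priori bound near the discriminant, and $\owp$ enters the Bochner formula with the wrong sign. We control the growth of Killing fields by a refined Kato inequality, which needs no information on the curvature tensor near $Y\setminus\Yo$. We then use the Hodge filtration to confine the Bochner argument to directions in which $\owp$ vanishes.

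All these results concern the limit. The open question of whether the Ricci curvature of the flow itself stays bounded near arbitrary singular fibres is not settled here.

Theorem A is proved in Section 3.3 and the splitting in Theorem B in Section 4.4. Theorem C, the algebraicity of the leaves and Corollary D are proved in Section 5.

\section{Preliminaries}

\subsection{Canonical metrics on canonical models}

Let $m$ be sufficiently divisible and let $\{s_j\}$ be a basis of $H^0(X,mK_X)$. It defines a smooth volume form $\Omega=(\sum|s_j|^2)^{1/m}$ on $X$ and a multiple $\chi$ of the Fubini-Study form on $Y$, with $f^*\chi=\ddbar\log\Omega$. The following statements are collected, for all $0<\kappa\le n$, in \cite[Sections 2 and 3.1]{LeToZh}. The first is from \cite{SoTi1}, the second is the limit of the parabolic Schwarz lemma of \cite{SoTi2}, and the third is from \cite{Sz}.

\begin{theorem}\label{known}
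\begin{enumerate}
\item We have $\omega=\chi+\ddbar\varphi$, where $\varphi$ is the unique continuous $\chi$-plurisubharmonic solution of
$$(\chi+\ddbar\varphi)^\kappa=e^\varphi f_*\Omega .$$
The density $f_*\Omega/\chi^\kappa$ lies in $L^p(\chi^\kappa)$ for some $p>1$. On $\Yo$, $\omega$ is a smooth K\"ahler metric satisfying (\ref{tke}).
\item There is $c>0$ such that $\omega\geq c\chi$.
\item The identity of $\Yo$ extends to a homeomorphism from the metric completion of $(\Yo,\omega)$ onto $Y$.
\end{enumerate}
\end{theorem}

The form $\owp$ is real analytic, so $\omega$ is real analytic on $\Yo$ by elliptic regularity. Let $\tilde Y$ be the universal cover of $\Yo$. Analyticity implies that local Killing fields and local parallel subbundles extend to all of $\tilde Y$ (see \cite{No} and \cite[II.10]{KoNo}). Completeness is not needed for this.

Integrals of functions are taken over $\Yo$ with respect to the volume of $\omega$, which is finite. We write $\Delta=g^{i\bar j}\partial_i\partial_{\bar j}$ and $|\nabla u|=|\partial u|$, and $\dv Z={\rm Re}\,(g^{i\bar j}\partial_{\bar j}Z_i)$ for a $(1,0)$-form $Z$.

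\subsection{Variations of Hodge structure}

Let $d=n-\kappa$ and let $r$ be the order of the canonical bundle of a general fibre. We shrink $\Yo$ once and for all so that $K_{X/Y}^r$ has an algebraic trivialization over it. Its $r$-th root defines an \'etale cyclic cover of $f^{-1}(\Yo)$, whose fibres over $\Yo$ are connected with trivial canonical bundle. Their primitive cohomology in degree $d$ is a polarized integral variation of Hodge structure. Its top Hodge bundle $\LL$ has rank one and has a tautological nowhere vanishing section $\Psi$.

\begin{definition} $\VV$ is the smallest flat complex subbundle containing $\LL$.
\end{definition}

A different trivialization changes $\VV$ by a character of finite order. Let $V$ be the space of flat sections of $\VV$ on $\tilde Y$, let $\rho$ be the monodromy representation, and let $\langle\,,\rangle$ be the flat Hermitian form, normalized to be positive on $\LL$. We regard $\Psi$ as a holomorphic map $\tilde Y\to V$ with $\Psi\circ\gamma=\rho(\gamma)\Psi$. Its values on any open set span $V$, and
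\begin{equation}\label{wp}
\owp=-\ddbar\log\langle\Psi,\Psi\rangle .
\end{equation}
Let $H\subset GL(V)$ be the identity component of the complex Zariski closure of the image of $\rho$, and let $\h$ be its Lie algebra.

\begin{lemma}\label{hodge}
$\VV$ is a polarized complex variation of Hodge structure, $V=\bigoplus_pV^p_y$, with $V^d_y=\LL_y$. The group $H$ is semisimple and acts irreducibly on $V$. For each $y\in\tilde Y$, the operator $e_y$ equal to $p$ on $V^p_y$ belongs to $\h+\CC\cdot{\rm Id}$.
\end{lemma}

\begin{proof}
By \cite[Proposition 1.13]{De2}, the cohomology of the fibres is a direct sum of irreducible variations tensored with constant Hodge structures. The top Hodge bundle has rank one, so it lies in a single irreducible subvariation, which must be $\VV$. The same argument applies on every finite \'etale cover of $\Yo$, and the span of $\Psi$ does not change. Hence $H$ acts irreducibly.

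The connected algebraic monodromy group is semisimple and is normalized by the generic Mumford-Tate group \cite{De1,An}. Thus $\ad e_y$ is a derivation of $\h$, and it is inner. The last claim follows from Schur's lemma.
\end{proof}

By Griffiths transversality, the derivative of $\Psi$ along a vector $v$ lies in $V^d_y\oplus V^{d-1}_y$. If $\Psi_v^{\perp}$ is its second component, then
\begin{equation}\label{wp2}
\owp(v,\bar v)=-\frac{\langle\Psi_v^\perp,\Psi_v^\perp\rangle}{\langle\Psi,\Psi\rangle},
\end{equation}
and $\langle\,,\rangle$ is negative definite on $V_y^{d-1}$. We will use two more standard facts about polarized variations \cite{Sc}. The top Hodge bundle is Griffiths semi-positive. Near a normal crossing boundary, the Higgs field is bounded with respect to the Poincar\'e metric, and so is the flat derivative of the Hodge metric.

\subsection{Cut-off functions}

Let $\hat Y\to Y$ be a resolution that is an isomorphism over $\Yo$, such that $E=\hat Y\setminus\Yo=\bigcup E_i$ is a simple normal crossing divisor. After further blow-ups, the components that are not exceptional over $Y$ are pairwise disjoint. Fix a K\"ahler form $\hat\omega$ on $\hat Y$. Put $\ell_i=-\log|S_i|^2\geq1$, where $S_i$ defines $E_i$, and
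$$\ell=\sum_i\ell_i,\qquad \eta_R=(1-\ell/R)_+ .$$
Each $\eta_R$ has compact support in $\Yo$, and $\eta_R$ increases to $1$ as $R\to\infty$.

\begin{lemma}\label{cut}
We have $\int_{\{\ell_i<R\}}|\nabla\ell_i|^2=O(R)$, and this integral is $o(R)$ if $E_i$ is exceptional. Moreover
$$\int|\nabla\eta_R|^2\leq\frac CR,\qquad \int\Big(\tr_\omega\hat\omega+|\nabla\ell_i|+\frac{|\nabla\ell_i|^2}{\ell_i^2}\Big)<\infty .$$
\end{lemma}

\begin{proof}
Since $\varphi$ is bounded, $\omega^{\kappa-1}$ is a closed positive current on $\hat Y$ in the class $[\chi]^{\kappa-1}$ with no mass on $E$. In particular $\tr_\omega\hat\omega$ is integrable. Off $E_i$ we have $\ddbar\ell_i=\theta_i$, a smooth representative of $2\pi c_1(E_i)$. Integration by parts gives
$$\frac1R\int_{\{\ell_i<R\}}\sqrt{-1}\partial\ell_i\wedge\bar\partial\ell_i\wedge\omega^{\kappa-1}=\int\Big(1-\frac{\ell_i}R\Big)_+\theta_i\wedge\omega^{\kappa-1}\longrightarrow2\pi E_i\cdot[\chi]^{\kappa-1}.$$
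The limit vanishes if $E_i$ is exceptional. This proves the first claims and the bound for $\eta_R$. Summing over dyadic ranges of $\ell_i$ gives the integrability of $|\nabla\ell_i|^2/\ell_i^2$. By Theorem \ref{known}(1), the volume of $\{\ell_i\geq k\}$ decays exponentially in $k$. The Cauchy-Schwarz inequality on the sets $\{k\leq\ell_i<k+1\}$ then gives the integrability of $|\nabla\ell_i|$.
\end{proof}

If $E_i=\{z_i=0\}$ locally, then $|dz_i/z_i|\leq|\nabla\ell_i|+C(\tr_\omega\hat\omega)^{1/2}$. Consequently the Hodge metric $h$ of any polarized variation on $\Yo$ satisfies
\begin{equation}\label{energy}
\int|\nabla h|^2<\infty .
\end{equation}
Here and below, for a metric $h$ on a flat bundle, $|\nabla h|$ is the norm of its flat derivative with respect to $h$ and $\omega$.

\section{Canonical metrics and Hodge structures}

\subsection{Recovering the periods}

The first lemma is Calabi's argument \cite{Ca}, for indefinite forms.

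\begin{lemma}\label{calabi}
Let $\Psi$ and $\Psi'$ be holomorphic maps from a ball to the positive vectors of nondegenerate Hermitian spaces $V$ and $V'$, with images spanning $V$ and $V'$. If
$\ddbar\log\langle\Psi,\Psi\rangle=\ddbar\log\langle\Psi',\Psi'\rangle$,
then there is an isometry $U:V\to V'$, unique up to a scalar, with $[\Psi']=[U\Psi]$ in $\mathbf P(V')$.
\end{lemma}

\begin{proof}
After multiplying $\Psi'$ by a nowhere vanishing holomorphic function, the two norms are equal. Polarization gives $\langle\Psi(z),\Psi(w)\rangle=\langle\Psi'(z),\Psi'(w)\rangle$. By nondegeneracy, $\sum a_j\Psi(z_j)\mapsto\sum a_j\Psi'(z_j)$ is well defined, and it is an isometry. If every $\Psi(z)$ is an eigenvector of a linear map, the eigenvalue is continuous in $z$ and hence constant, so the map is scalar. This gives uniqueness.
\end{proof}

\begin{proposition}\label{vhs}
Let $W$ be a connected quasi-projective manifold with \'etale morphisms $\pi:W\to\Yo$ and $\pi':W\to\Ypo$ such that $\pi^*\omega=\pi'^*\omega'$. Then $\pi'^*\VV'\cong\pi^*\VV\otimes c$ as polarized variations, for a character $c$ of finite order.
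\end{proposition}

\begin{proof}
By (\ref{tke}), the two Weil-Petersson forms agree on $W$. Lemma \ref{calabi} and analytic continuation give $[\Psi']=[U\Psi]$ on the universal cover of $W$. By uniqueness, $\rho'(\gamma)U=c(\gamma)U\rho(\gamma)$ for a character $c$. Since $H$ and $H'$ are semisimple, $\det\rho$ and $\det\rho'$ have finite order, and so does $c$. Finally, an irreducible local system carries at most one polarizable Hodge filtration up to renumbering \cite[Proposition 1.13]{De2}.
\end{proof}

\subsection{Absence of Ricci-flat factors}

The Ricci curvature in (\ref{tke}) has no sign, so a flat or hyperk\"ahler factor is not excluded by the equation. Such a factor would prevent us from recovering the complex structure.

\begin{proposition}\label{noflat}
No local de Rham factor of $(\Yo,\omega)$ is Ricci-flat.
\end{proposition}

\begin{proof}
Let $F\subset T^{1,0}\tilde Y$ be the sum of all the Ricci-flat factors, and suppose that its rank $k$ is positive. Then $\owp=\omega$ on $F$, and $\Lambda^kF$ has a parallel holomorphic section $\sigma$ of unit length. Deck transformations satisfy $\gamma_*\sigma=u(\gamma)\sigma$ for a character $u$.

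For $g\in GL(V)$, let $b_g(z,w)=-\partial_z\bar\partial_w\log\langle g\Psi(z),\Psi(w)\rangle$. This is a sesquilinear pairing of the tangent spaces at $z$ and $w$. Let $\delta_g(z,w)$ be the value of the induced pairing of $k$-vectors on $\sigma(z)$ and $\sigma(w)$. The function $\delta_{\rm Id}$ is meromorphic in $(z,\bar w)$ and equals $1$ on the diagonal by (\ref{wp}). Hence it is identically $1$. Replacing $z$ by $\gamma z$ gives
$$\delta_{\rho(\gamma)}\equiv u(\gamma).$$
Choose $y$ with $\langle\rho(\gamma)\Psi(y),\Psi(y)\rangle\neq0$ for all $\gamma$. This excludes only countably many proper real analytic subsets. The rational function $g\mapsto\delta_g(y,y)$ is multiplicative on a Zariski dense subgroup of $H$. It is therefore a character of $H$, and it is trivial because $H$ is semisimple.

Now $\delta_g$ does not change when $g$ is multiplied by a scalar. By Lemma \ref{hodge}, $\delta_g(y,y)=1$ for $g=\exp(te_y)$. On the other hand, $g$ multiplies $\Psi(y)$ by $e^{td}$ and each $\Psi_v^\perp$ by $e^{t(d-1)}$. The computation giving (\ref{wp2}) shows that $b_g(y,y)=e^{-t}b_{\rm Id}(y,y)$. Thus $\delta_g(y,y)=e^{-kt}$, a contradiction.
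\end{proof}

\begin{corollary}\label{pm}
Every parallel orthogonal complex structure on a connected open subset of $\Yo$ equals $\pm J$ on each local de Rham factor. Every local Killing field is real holomorphic.
\end{corollary}

\begin{proof}
There is no flat factor, so a parallel endomorphism preserves each irreducible factor. On such a factor, the commutant of the holonomy is $\CC$ or the quaternions. In the second case the factor would be hyperk\"ahler and hence Ricci-flat. Thus there are only finitely many parallel orthogonal complex structures, and an isometric flow preserves each of them.
\end{proof}

\subsection{Proof of Theorem A}

\noindent{\it Step 1.} {\bf Holomorphic isometries}

\medskip\noindent
Let $m$ be sufficiently divisible. A section $s$ of $(K_Y\otimes\LL)^m$ on $\Yo$ is the same as a section of $mK_X$ on $f^{-1}(\Yo)$. Up to a fixed constant, $f_*|s|^{2/m}$ is the volume form on $\Yo$ defined by $s$ and the Hodge norm on $\LL$. The ratio $|s|^{2/m}/\Omega$ is constant on the fibres, so
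$$\frac{|s|^{2/m}}{\Omega}=\frac{f_*|s|^{2/m}}{f_*\Omega}=e^{\varphi}\,\frac{f_*|s|^{2/m}}{\omega^\kappa}.$$
By the Riemann extension theorem,
\begin{equation}\label{ring}
H^0(X,mK_X)=\{s\in H^0(\Yo,(K_Y\otimes\LL)^m)~|~f_*|s|^{2/m}/\omega^\kappa\textnormal{ is bounded}\}.
\end{equation}
The same holds for any smaller Zariski open set.

If an isomorphism $\Phi$ is an isometry, Proposition \ref{vhs} gives $\VV\otimes c\cong\Phi^*\VV'$. When $c^m$ is trivial, this identifies $\LL^m$ isometrically with $\Phi^*\LL'^m$. By (\ref{ring}), $\Phi$ is a Hodge isomorphism.

Conversely, given a Hodge isomorphism, choose corresponding bases of $H^0(X,mK_X)$ and $H^0(X',mK_{X'})$. Then $\Phi^*\chi'=\chi$, and $\Phi^*f'_*\Omega'$ is a constant multiple of $f_*\Omega$. The uniqueness in Theorem \ref{known}(1) gives $\Phi^*\omega'=\omega$.

\bigskip\noindent{\it Step 2.} {\bf Isometries of the metric spaces}

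\medskip\noindent
Let $\Phi$ be an isometry of metric spaces. The set $U=\Yo\cap\Phi^{-1}(\Ypo)$ is open and dense, and $\Phi$ is a smooth Riemannian isometry on $U$ by the Myers-Steenrod theorem. Let $U_1$ be a component of $U$. The functions $1_{U_1}\cdot(\eta'_R\circ\Phi)$ are locally Lipschitz on $\Yo$ and increase to $1_{U_1}$. By Lemma \ref{cut}, their gradients tend to zero in $L^2$. Hence $1_{U_1}$ is constant almost everywhere, and $U$ is connected. Applying Corollary \ref{pm} to $\Phi^*J'$ proves the first assertion of (2).

If $\omega$ is locally irreducible, we may assume after conjugating $X'$ that $\Phi$ is holomorphic on $U$. By Theorem \ref{known}(3), $\Phi$ is a homeomorphism for the analytic topologies. Let $g\not\equiv0$ be a local holomorphic function on $Y'$ vanishing on $Y'\setminus\Ypo$. On $\Yo$, the function $g\circ\Phi$ is continuous and is holomorphic off its zero set. By Rad\'o's theorem it is holomorphic. Thus $\Yo\setminus U$ is locally contained in a proper analytic subset, and $\Phi$ is holomorphic on $\Yo$. By normality it is holomorphic on $Y$. The same applies to $\Phi^{-1}$, so $\Phi$ is an isomorphism of projective varieties, and Step 1 completes the proof. \qed

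\section{Local symmetries of canonical metrics}

\subsection{Killing fields and a refined Kato inequality}

Let $\g_\RR$ be the Lie algebra of Killing fields on $\tilde Y$, identified with their $(1,0)$-parts. Let $\g$ be its complex span, a Lie algebra of holomorphic vector fields. If a Killing field and its image under $J$ are both Killing, it is parallel, and hence zero by Proposition \ref{noflat}. Therefore $\g=\g_\RR\otimes\CC$. Deck transformations act on $\g_\RR$ by automorphisms, so we may also view $\g_\RR$ and $\g$ as flat bundles on $\Yo$.

The flow of a Killing field preserves $\owp$. By Lemma \ref{calabi}, it acts on $[\Psi]$ through the projective unitary group of $V$. Differentiating, we obtain a monodromy equivariant homomorphism
\begin{equation}\label{tau}
\tau:\g\to\mathfrak{sl}(V),\qquad \xi(\Psi)\equiv-\tau(\xi)\Psi \pmod{\Psi},\qquad\tau(\g_\RR)\subset\mathfrak{su}(V).
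\end{equation}
Put $\g_0=\ker\tau$, and write $|\tau\xi|$ for the Hodge norm. By (\ref{wp2}),
\begin{equation}\label{null}
\xi(y)\in\ker\owp\quad\Longleftrightarrow\quad\tau(\xi)\LL_y\subset\LL_y .
\end{equation}

Let $\xi\in\sqrt{-1}\g_\RR$. Then $\xi^i=g^{i\bar j}\mu_{\bar j}$ for a real function $\mu$, and $A=\nabla\xi$ is Hermitian with $\tr A=\Delta\mu$. The real function
$\nu=\langle\tau(\xi)\Psi,\Psi\rangle/\langle\Psi,\Psi\rangle$
satisfies $\nu_{\bar j}=(\owp)_{i\bar j}\xi^i$ by (\ref{wp}) and (\ref{tau}). Since $(\Delta\mu)_{\bar j}=-R_{i\bar j}\xi^i$, there is a unique choice of the additive constant in $\mu$ for which
\begin{equation}\label{eigen}
\Delta\mu=\mu-\nu .
\end{equation}
At each point, $q(\xi)=|\xi|^2+\mu^2$ is a quadratic form on $\sqrt{-1}\g_\RR$. It is defined on the flat bundle over $\Yo$.

The Bochner formula reads $\Delta|\xi|^2=|A|^2+|\xi|^2-\owp(\xi,\bar\xi)$. Both $\nu^2$ and $\owp(\xi,\bar\xi)$ are at most $|\tau\xi|^2$. The eigenvalues of $A$ are at most $\vartheta|A|+|\tr A|$ in absolute value, where $\vartheta=\sqrt{1-1/\kappa}<1$. Together with (\ref{eigen}), this gives
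\begin{equation}\label{kato}
\Delta q(\xi)\geq|A|^2-2|\tau\xi|^2,\qquad|\partial q(\xi)|\leq\vartheta|A||\xi|+C\big(q(\xi)+|\tau\xi|^2\big).
\end{equation}
The gain $\vartheta<1$ is an instance of a refined Kato inequality (cf. \cite{CaGaHe}).

\begin{lemma}\label{cacc}
Let $\fa$ be a flat subbundle of $\sqrt{-1}\g_\RR$ over an open subset of $\Yo$.
\begin{enumerate}
\item Let $h$ be a smooth metric on $\fa$ with $|\tau\xi|\leq|\xi|_h$, and put $Q=1+\tr_hq$. For every compactly supported Lipschitz function $\zeta$,
$$\int\zeta^2|\nabla\log Q|^2\leq C\int\Big(|\nabla\zeta|^2+\zeta^2(1+|\nabla h|^2)\Big).$$
\item Suppose that $\tau(\fa)=0$, and let $h$ be a flat metric defined locally up to constant factors. Then the same estimate holds with $Q=\tr_hq$ and $\nabla h=0$.
\end{enumerate}
The constant $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
Let $Z=Q^{-1}\tr_h(\partial q)$. At a given point choose an $h$-orthonormal basis $\xi_j$, and put $a^2=Q^{-1}\sum|A_j|^2$. By (\ref{kato}) and the Cauchy-Schwarz inequality,
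$$|Z|\leq\vartheta a+C,\qquad|\partial q|_h\leq C(a+1)Q,\qquad|\partial\log Q-Z|\leq C|\nabla h| .$$
Therefore, for some $c>0$,
$$\dv Z\geq a^2-|Z|^2-C(a+1)|\nabla h|-C\geq c|Z|^2-C(1+|\nabla h|^2).$$
Multiplying by $\zeta^2$ and integrating by parts proves (1). In case (2), $Z=\partial\log Q$ is single-valued and the same computation applies where $Q>0$. The zeros of $Q$ lie in a proper complex analytic subset, which has zero capacity, so the estimate holds for all $\zeta$.
\end{proof}

\subsection{Monodromy around the discriminant}

\begin{lemma}\label{mono}
If $E_i$ is not exceptional, the eigenvalues of the local monodromy of $\g_0$ around $E_i$ have modulus one.
\end{lemma}

\begin{proof}
The Bedford-Taylor measure $(\omega|_{E_i})^{\kappa-1}$ has mass $E_i\cdot[\chi]^{\kappa-1}>0$ and does not charge proper analytic subsets of $E_i$. We can therefore choose a polydisc $P$ in the nonsingular part of $Y$, with $P\setminus\Yo=P\cap E_i=\{z_1=0\}$, and a function $\zeta\in C_c^\infty(P)$ such that $\int_{E_i}\zeta\,(\omega|_{E_i})^{\kappa-1}\neq0$.

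Put $\theta=\arg z_1$. The gradient of $\zeta$ is bounded because $\omega\geq c\chi$, and $|d\theta|$ is integrable by Lemma \ref{cut}. Integrate by parts with $\max(\log|z_1|,-R)$ and let $R\to\infty$. The Poincar\'e-Lelong formula and the continuity of Monge-Amp\`ere operators along decreasing sequences \cite[Chapter III]{Dem} give
\begin{equation}\label{flux}
\int_{P\cap\Yo}d\zeta\wedge d\theta\wedge\omega^{\kappa-1}=\pm2\pi\int_{E_i}\zeta\,(\omega|_{E_i})^{\kappa-1}\neq0 .
\end{equation}

Let $\lambda$ be an eigenvalue. There is a real subspace $\fa\subset\g_0\cap\sqrt{-1}\g_\RR$ of dimension one or two, with an inner product $h$, on which the monodromy is $|\lambda|$ times an isometry. With $Q=\tr_hq$ we have
$$\alpha:=d\log Q=b\,d\theta+dw,\qquad b=\pm\pi^{-1}\log|\lambda|,$$
where $w$ is single-valued. Lemma \ref{cacc}(2), applied with cut-offs containing the factor $\eta_R$, shows that $|\alpha|$ is square integrable on the support of $\zeta$. In particular $|dw|$ is integrable there.

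Let $w_k$ be the truncation of $w$ at $\pm k$, which is locally Lipschitz on $P\cap\Yo$. Stokes' theorem gives
$$\int d(\zeta\eta_R)\wedge(b\,d\theta+dw_k)\wedge\omega^{\kappa-1}=0 .$$
Let $k\to\infty$ and then $R\to\infty$. Since $d\eta_R\to0$ in $L^2$, we obtain $\int d\zeta\wedge\alpha\wedge\omega^{\kappa-1}=0$. Stokes' theorem also gives
$$\Big|\int\eta_R\,d\zeta\wedge dw_k\wedge\omega^{\kappa-1}\Big|=\Big|\int w_k\,d\eta_R\wedge d\zeta\wedge\omega^{\kappa-1}\Big|\leq CkR^{-1/2}.$$
Letting first $R\to\infty$ and then $k\to\infty$, we obtain $\int d\zeta\wedge dw\wedge\omega^{\kappa-1}=0$. By (\ref{flux}), $b=0$.
\end{proof}

\begin{definition}
A flat subbundle $\fa\subset\sqrt{-1}\g_\RR$ on $\Yo$ is tame if for every $\epsilon>0$ it has a smooth metric $h$ such that $|\tau\xi|\leq|\xi|_h$ and
\begin{equation}\label{tame}
\int_{\{\ell<R\}}|\nabla h|^2\leq\epsilon^2R\qquad\textnormal{for all sufficiently large }R .
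\end{equation}
We then also call its complexification tame.
\end{definition}

\begin{lemma}\label{g0tame} The bundle $\g_0$ is tame.
\end{lemma}

\begin{proof}
Let $Y^\sharp$ be the real oriented blow-up of $\hat Y$ along the components of $E$. It is a compact manifold with corners, on which the polar coordinates of $z_j=r_je^{\sqrt{-1}\theta_j}$ are smooth. The flat bundle extends to $Y^\sharp$. Choose a smooth metric $h_0$ on its real form.

Over a non-exceptional $E_i$, the boundary face of $Y^\sharp$ is a principal circle bundle. Let $P_t$ be parallel transport through the angle $t$ along its orbits. By Lemma \ref{mono}, $P_t$ grows at most polynomially. Thus
$$h=\int_{-\infty}^{\infty}e^{-\epsilon|t|}P_t^*h_0\,dt$$
is a smooth metric on the face, and it satisfies $-\epsilon h\leq\partial_{\theta_i}h\leq\epsilon h$. These faces are disjoint, so $h$ extends to a smooth metric over $Y^\sharp$. Near such a face, $|\partial_{\theta_i}h|\leq C\epsilon+C_\epsilon r_i$. All other coordinate derivatives of $h$ are bounded by $C_\epsilon$. Hence
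$$|\nabla h|\leq C\epsilon\sum_{E_i\ \textnormal{non-exceptional}}|\nabla\ell_i|+C_\epsilon\sum_{E_i\ \textnormal{exceptional}}|\nabla\ell_i|+C_\epsilon(\tr_\omega\hat\omega)^{1/2},$$
with $C$ independent of $\epsilon$. By Lemma \ref{cut}, the integral in (\ref{tame}) is at most $C\epsilon^2R+o(R)$.
\end{proof}

\subsection{A vanishing theorem}

Write $\ev:\g^{\otimes k}\to(T^{1,0}\Yo)^{\otimes k}$ for evaluation of vector fields. It is a holomorphic bundle map.

\begin{proposition}\label{vanish}
Let $\fa$ be tame, let $k\geq1$, and let $\mathcal E\subset\fa_\CC^{\otimes k}$ be a holomorphic subbundle with $\ev(\mathcal E)\subset(\ker\owp)^{\otimes k}$. Suppose that one of the following holds.
\begin{enumerate}
\item $\mathcal E$ is a flat subbundle of rank one.
\item The metrics in (\ref{tame}) can be chosen so that $\mathcal E$ is Griffiths semi-positive.
\end{enumerate}
Then $\ev(\mathcal E)=0$.
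\end{proposition}

\begin{proof}
Suppose not. Given $\epsilon>0$, choose $h$ as in (\ref{tame}) and put $Q=1+\tr_hq$. Let $u=\log|\ev|_{\mathcal E}|^2$, using the Hilbert-Schmidt norm. Then $u\leq k\log Q$.

By (\ref{tke}), the mean curvature of $(T^{1,0}\Yo)^{\otimes k}$ acts as $-k$ on $(\ker\owp)^{\otimes k}$. The Bochner formula therefore gives, wherever $u>-\infty$,
\begin{equation}\label{sub}
\dv(\partial u+\beta)\geq1,\qquad|\beta|\leq C|\nabla h| .
\end{equation}
In case (1), $\beta=\partial\log|\sigma|_h^2$ for any local flat generator $\sigma$ of $\mathcal E$. In case (2), $\beta=0$.

Define
$$\zeta=\eta_R\Big(1-\frac{\log Q}{\epsilon R}\Big)_+,\qquad w=\Big(1+\frac u{\epsilon R}\Big)_+ .$$
Below, $C$ is independent of $\epsilon$, and $R$ is large depending on $\epsilon$. Lemmas \ref{cut} and \ref{cacc} give $\int\eta_R^2|\nabla\log Q|^2\leq C\epsilon^2R$. It follows that
$$\int|\nabla\zeta|^2\leq\frac CR,\qquad\int\zeta^2|\beta|^2\leq C\epsilon^2R .$$
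On the support of $\zeta$ we have $w\leq k+1$, and $w$ vanishes near $\{u=-\infty\}$. Multiply (\ref{sub}) by $\zeta^2w$ and integrate by parts:
\begin{eqnarray*}
\int\zeta^2w&\leq&\int_{\{w>0\}}\Big(\frac{\zeta^2}{\epsilon R}\big(|\beta||\nabla u|-|\nabla u|^2\big)+C\zeta|\nabla\zeta|\big(|\nabla u|+|\beta|\big)\Big)\\
&\leq&\frac C{\epsilon R}\int\zeta^2|\beta|^2+C\epsilon R\int|\nabla\zeta|^2~\leq~C\epsilon .
\end{eqnarray*}
As $R\to\infty$, $\zeta^2w\to1$ almost everywhere. By Fatou's lemma, the volume of $\Yo$ is at most $C\epsilon$. This is a contradiction for small $\epsilon$.
\end{proof}

\subsection{The splitting in Theorem B}

\noindent{\it Step 1.} {\bf Semisimplicity}

\medskip\noindent
Suppose that $\g_0$ is not semisimple. The last nonzero term $\mathfrak b$ in the derived series of its radical is abelian, defined over $\RR$, and invariant under the monodromy. Choose a basis $\xi_1,\dots,\xi_k$ of $\mathfrak b$ in $\sqrt{-1}\g_\RR$, with potentials $\mu_j$. By (\ref{eigen}), $\Delta\mu_j=\mu_j$.

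The derivative of $\mu_i$ along the Killing field associated to $\xi_j$ is constant, because the fields commute. It also satisfies $\Delta v=v$, so it vanishes. This means that all the pointwise Hermitian products of $\xi_i$ and $\xi_j$ are real.

On an open set where the $\xi_j$ have maximal pointwise rank, express them in terms of a pointwise independent subset. The coefficients are holomorphic and real, hence constant. So that subset is the whole basis, and $\ev(\Lambda^k\mathfrak b)\neq0$. This contradicts Proposition \ref{vanish}(1), which applies by (\ref{null}) and Lemma \ref{g0tame}. Thus $\g_0$ is semisimple.

The algebra $\tau(\g)$ is normalized by the monodromy, hence by $\h$. The subalgebra $\tau(\g)+\h$ of $\mathfrak{sl}(V)$ acts irreducibly, so it is semisimple, and so is its ideal $\tau(\g)$. Therefore $\g$ is semisimple and
$$\g=\g_0\oplus\g_1,$$
where $\g_1\cong\tau(\g)$ is an ideal, defined over $\RR$ and invariant under the monodromy.

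\bigskip\noindent{\it Step 2.} {\bf The Hodge structure on $\g_1$}

\medskip\noindent
By Lemma \ref{hodge}, $\ad e_y$ preserves $\tau(\g)$. Hence $\g_1=\bigoplus_j\g_1^j$ is a subvariation of ${\rm End}(\VV)$, where $\g_1^j$ raises the Hodge degree by $j$. By (\ref{energy}) it is tame, with $h$ the Hodge metric for every $\epsilon$. By (\ref{tau}) and Griffiths transversality, $\tau(\g_1^{-j})\Psi(y)=0$ for $j\geq2$.

We claim that $\g_1^j=0$ for $|j|\geq2$. Let $\mathfrak s$ be a simple factor of $\tau(\g)$. Choose a Cartan subalgebra of $\mathfrak s$ in degree zero and a Borel subalgebra containing it in nonnegative degrees. Then $\Psi(y)$ is a highest weight vector. Since $\mathfrak s$ is a nonzero ideal of the irreducible algebra $\tau(\g)+\h$, it has no invariant vectors in $V$, so this weight is nonzero. The lowest root vector of $\mathfrak s$ therefore does not annihilate $\Psi(y)$. Its degree is thus at least $-1$, which proves the claim.

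In particular $\g_1^1$, if nonzero, is the top Hodge bundle of $\g_1$ and is Griffiths semi-positive. By (\ref{null}), both $\ev(\g_1^1)$ and $\ev(\g_1^0)$ lie in $\ker\owp$. Proposition \ref{vanish}(2) gives
\begin{equation}\label{top}
\ev(\g_1^1)=0 .
\end{equation}

\bigskip\noindent{\it Step 3.} {\bf The isotropy algebras are parabolic}

\medskip\noindent
Fix $i\in\{0,1\}$. Let $t_k\in\g_i^{\otimes k}$ be the symmetric tensor corresponding, under the Killing form, to the polynomial $x\mapsto\tr(\ad x)^k$. It is invariant under every automorphism of $\g_i$, so it is a flat section.

We have $\ev(t_k)\in(\ker\owp)^{\otimes k}$. For $i=0$ this follows from (\ref{null}). For $i=1$, the tensor $t_k$ has total Hodge degree zero. Each of its terms with a factor in $\g_1^{-1}$ also has a factor in $\g_1^1$, and evaluates to zero by (\ref{top}). The remaining terms lie in $(\g_1^0)^{\otimes k}$. In both cases Proposition \ref{vanish}(1) gives $\ev(t_k)=0$.

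Let $\mathfrak q\subset\g_i$ be the subalgebra of fields vanishing at $y$, and let $\mathfrak n$ be its orthogonal complement for the Killing form. We have shown that all the polynomials $\tr(\ad x)^k$ vanish on $\mathfrak n$. Thus $\mathfrak n$ consists of nilpotent elements, and the case $k=2$ gives $\mathfrak n\subset\mathfrak n^\perp=\mathfrak q$. Since $[\mathfrak q,\mathfrak n]\subset\mathfrak n$, it is a subalgebra. It therefore lies in the nilradical $\mathfrak u$ of a Borel subalgebra, and $\mathfrak q$ contains the Borel subalgebra $\mathfrak u^\perp$. We conclude that
$$\p_y=\{\xi\in\g~|~\xi(y)=0\}$$
is a parabolic subalgebra of $\g$ for every $y\in\tilde Y$.

\bigskip\noindent{\it Step 4.} {\bf The local product}

\medskip\noindent
Work near a point $y$ where $\mathcal S=\ev(\g)$ has maximal rank, so that $\mathcal S$ is an integrable holomorphic subbundle. The algebra $\p_y\cap\bar\p_y$ is the complexification of the isotropy algebra $\mathfrak k\subset\g_\RR$. It contains a Cartan subalgebra $\mathfrak t$ of $\g$ defined over $\RR$, because any two Borel subalgebras contain a common Cartan subalgebra.

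The action of $\mathfrak k$ on $\g_\RR$ preserves the inner product given by $1$-jets at $y$. So $\mathfrak t$ is a compact Cartan subalgebra, and conjugation sends each root space $\g_\alpha$ to $\g_{-\alpha}$. Hence $\p_y+\bar\p_y=\g$, and $\g_\RR$ acts locally transitively on the leaves of $\mathcal S$.

The map $\pi:y\mapsto\p_y$ is holomorphic and equivariant, with values in a flag variety of $\g$. Its differential maps $\mathcal S_y\cong\g/\p_y$ isomorphically onto the tangent space of that variety. The fibres of $\pi$ thus form a holomorphic foliation complementary to $\mathcal S$.

The algebra $\mathfrak t$ fixes the fibre through $y$ pointwise and acts on $\mathcal S_y$ with nonzero weights. So the two foliations are orthogonal at $y$, and likewise at all nearby points. In holomorphic product coordinates, $d\omega=0$ now shows that $\omega$ is a product metric. The factor tangent to $\mathcal S$ is locally a homogeneous K\"ahler manifold associated to $(\g_\RR,\mathfrak k)$.

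\bigskip\noindent{\it Step 5.} {\bf The homogeneous factor is a bounded symmetric domain}

\medskip\noindent
Suppose that $\alpha$ is a compact root with $\g_\alpha\not\subset\p_y$, and let $0\neq\xi\in\g_\alpha$. By Koszul's formula \cite{Ko}, $\ric(\xi,\bar\xi)$ at $y$ is a positive multiple of $\sum\langle\beta,\alpha\rangle$, summed over the roots $\beta$ of $\g/\p_y$. This sum is positive.

On the other hand $\g_{-\alpha}\subset\p_y$, and $\tau(\p_y)$ preserves $\LL_y$. Hence $\Psi(y)$ is an extremal weight vector for the copy of $\mathfrak{su}(2)$ associated to $\alpha$. It generates an irreducible submodule, on which the invariant form $\langle\,,\rangle$ must be positive definite. The vector $\tau(\xi)\Psi(y)$ belongs to this submodule and is orthogonal to $\Psi(y)$. By transversality it lies in $V_y^{d-1}$, where the form is negative definite, so it vanishes. Then (\ref{null}) and (\ref{tke}) give $\ric(\xi,\bar\xi)=-|\xi|^2<0$, a contradiction.

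Thus all compact root spaces lie in $\mathfrak k\otimes\CC$, and $\mathfrak k$ is a maximal compact subalgebra. The action is effective, so $\g_\RR$ has no compact factor. The homogeneous factor is therefore an open subset of a bounded symmetric domain $D$ with an invariant metric.

By analyticity, $\mathcal S$ extends to a parallel subbundle on $\tilde Y$. Its leaves are locally isometric to $D$, and it contains the values of all Killing fields. Every local Killing field belongs to $\g_\RR$. Hence $\mathcal S=\ev(\g)$ everywhere, $\mathcal S$ descends to $\Yo$, and the complementary local factor $N$ has no nonzero local Killing field. \qed

\section{Algebraicity of local isometries}

\subsection{Proof of Theorem C}

A local isometry preserves the subbundle spanned by local Killing fields, so it respects the splittings of Section 4.4. Thus $D$ and $D'$ are holomorphically isometric. Moreover $(y,y')\in\Gamma$ exactly when the germs of $N$ at $y$ and of $N'$ at $y'$ are holomorphically isometric.

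\bigskip\noindent{\it Step 1.} {\bf Local structure}

\medskip\noindent
Take product neighborhoods $B=D_1\times N_1$ and $B'=D_1'\times N_1'$ of arbitrary points of $\Yo$ and $\Ypo$, where $N_1$ and $N_1'$ are geodesic balls of small radius $\delta$. By analyticity and the exponential map, every germ of holomorphic isometry from a point of $N_1$ to a point of $N_1'$ extends to the concentric ball of radius $3\delta$.

These extensions form a precompact family, and this family is finite. Otherwise there would be nontrivial local isometries of $N$ converging to the identity. Their normalized differences from the identity would subconverge to a nonzero Killing field.

It follows that $\Gamma\cap(B\times B')$ is a finite union of branches
\begin{equation}\label{branch}
\{\,((a,z),(a',g_j(z)))\in B\times B'\,\},
\end{equation}
where each $g_j$ is a holomorphic isometry. So $\Gamma$ is a closed analytic subset of $\Yo\times\Ypo$ of pure dimension $\kappa+\dim D$, and both projections are open on every branch.

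The finiteness statement also applies to isometries from $N_1$ to itself. Hence there is $M_B$ such that, for every $y'\in\Ypo$, the set $\{y\in B~|~(y,y')\in\Gamma\}$ consists of at most $M_B$ plaques $D_1\times\{z\}$.

\bigskip\noindent{\it Step 2.} {\bf Finite volume}

\medskip\noindent
Let $\Gamma_y\subset\Ypo$ be the fibre of $\Gamma$ over $y$, with the branches counted separately. By (\ref{branch}) and Fubini's theorem, every function $F\geq0$ on $\Ypo$ satisfies
\begin{equation}\label{fubini}
\int_{y\in B}\int_{\Gamma_y}F\leq M_B\,{\rm Vol}(D_1)\int_{\Ypo}F .
\end{equation}
Put $v_R(y)=\int_{\Gamma_y}\eta'_R$. This function is locally Lipschitz because $\eta_R'$ has compact support. On a branch (\ref{branch}), the volume element of the fibre does not depend on $y$, and $g_j$ is an isometry. Therefore
$$|\nabla v_R|(y)\leq\int_{\Gamma_y}|\nabla\eta'_R| .$$
By (\ref{fubini}) and Lemma \ref{cut}, the $v_R$ are bounded in $L^1(B)$ and $\nabla v_R\to0$ in $L^1(B)$. Their increasing limit ${\rm Vol}(\Gamma_y)$ is thus locally integrable with zero distributional gradient. So it equals a finite constant almost everywhere on $\Yo$. Since $\Yo$ has finite volume, (\ref{branch}) shows that $\Gamma$ has finite volume for $\omega+\omega'$.

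\bigskip\noindent{\it Step 3.} {\bf Extension}

\medskip\noindent
By Theorem \ref{known}(2), $\Gamma$ also has finite volume for $\chi+\chi'$. By Bishop's theorem \cite{Bi}, a pure dimensional analytic set of finite volume extends across an analytic subset. The closure of $\Gamma$ in $Y\times Y'$ is therefore analytic, and it is algebraic by Chow's theorem. Each component dominates both factors because the projections are open. \qed

\subsection{Consequences}

Apply Theorem C with $X'=X$. The fibre $\Gamma_y$ is an algebraic subvariety of dimension $\dim D$ that contains the leaf of $\mathcal S$ through $y$. So the leaves are algebraic, which completes the proof of Theorem B.

\bigskip\noindent{\bf Proof of Corollary D}~~
By Corollary \ref{pm}, we may assume after conjugating $X'$ that the given isometry is holomorphic. The hypothesis on $\omega$ and Theorem B imply that $D$ is a point. By Theorem C, the graph of the isometry lies in a $\kappa$-dimensional algebraic component of $\Gamma$. Let $W$ be a nonsingular Zariski open subset of this component on which both projections are \'etale. The pullbacks of $\omega$ and $\omega'$ agree on $W$. By Proposition \ref{vhs}, the pullbacks of $\VV$ and $\VV'$ become isomorphic after $W$ is replaced by a finite \'etale cover.

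Now suppose that $f$ and $f'$ are elliptic and that $f$ is not isotrivial. Then $\VV=R^1f_*\CC$ has rank two, so $\VV'=R^1f'_*\CC$ as well. By Schur's lemma, the space of flat homomorphisms from $R^1f_*\mathbf Q$ to $R^1f'_*\mathbf Q$ over $W$ is one-dimensional. By the theorem of the fixed part \cite{De1}, it is a rational Hodge structure of weight zero, hence of type $(0,0)$. A nonzero integral element defines an isogeny of the Jacobians over $W$. \qed

\end{document}
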